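# Exact chiral strings near non-extremal black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact, time-dependent solutions of the relativistic string near any analytic non-extremal Killing horizon with compact cross-sections, and show that the chiral Carroll string is their leading term. Every sufficiently slow curve on the horizon, of any shape and extent, determines such a string through a series that converges uniformly for all time. Its right-moving fluctuations are fixed by the left-moving ones, and any additional right-movers decay exponentially. For the Schwarzschild black hole, any bound on the angular speed below the photon-sphere frequency suffices, and this threshold is sharp. Within a radial coordinate distance $\epsilon$ of the horizon, the chiral Carroll string approximates the exact one with a uniform error $O(\epsilon^{3/2})$. This requires a new power counting, since the original one forbids leading-order transverse motion once the next order is included.

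## 1 Introduction

A string that approaches a black hole probes the near-horizon geometry along its whole length. For a non-extremal black hole, this geometry has a string-Carroll expansion in the distance $\epsilon$ from the horizon, with a two-dimensional Rindler spacetime fibred over a horizon cross-section [2, 3] (see also [5, 6]). Two kinds of Carroll string were identified there. The *magnetic* string has a Lorentzian worldsheet and sits at one point of the cross-section, while the *electric* string has a Carrollian worldsheet and can wrap it.

A third model, the *chiral* Carroll string, was introduced in flat spacetime by Harksen, Hidalgo, Sybesma and Thorlacius [4]. Kolekar [1] extended it to curved backgrounds and solved its leading-order (LO) equations near the Schwarzschild horizon, finding arbitrary left-moving fluctuations on the sphere. That result is formal. It leaves open whether a relativistic string follows these solutions, how accurately and for how long, and why one chirality should be absent.

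Exact strings threading a black hole are known mainly for stationary motion. They include the rigidly rotating strings [7–9] and the trailing strings of holography [10], where regularity at a *worldsheet horizon* selects the solution. Time-dependent motion has been treated in a slow-motion approximation [11] and numerically [12, 13], and the Cauchy problem for strings of small length was studied in [14]. Solutions with arbitrary profiles are known in flat [15] and anti-de Sitter [16] spacetimes, where they are ruled by null geodesics.

In this paper, we obtain solutions with arbitrary profiles on black hole backgrounds. We start from a ruled surface, as in [16], based on a moving worldsheet horizon. We then control all curvature corrections by a worldsheet version of the red-shift effect familiar from wave equations [17]. This strengthens the result of [1] in three ways:

- The LO solution is completed to an exact one, by a convergent series with error bounds valid for all time.
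- The construction applies in any dimension and to rotating horizons, including Kerr at every sub-extremal spin. For Schwarzschild it extends beyond slow motion, up to a sharp speed limit.
- Chirality is derived from the dynamics, because the chiral solutions are attractors.

Our solutions describe the portion of a string that threads the horizon. We impose no periodicity condition and do not continue them far from the black hole.

Section 2 reviews the geometry and the chiral Carroll action. Section 3 identifies the regime in which chiral motion can occur. Section 4 constructs an exact string from a suitable null curve. Section 5 finds such curves near black holes and compares the result with the chiral Carroll string. Section 6 is a discussion, and appendix A constructs the frame used in section 5.

## 2 Review: Near-horizon geometry and the chiral Carroll string

### The near-horizon metric

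Let $g$ be a real-analytic Lorentzian metric in $D\ge3$ dimensions with a Killing vector $\xi$. We assume that $\xi$ generates a Killing horizon $\mathcal H\cong\mathbb R\times S$, with $S$ a closed analytic cross-section, and that $\nabla_\xi\xi=\kappa\xi$ on $\mathcal H$ with constant $\kappa>0$. No field equations are used. Lengths are measured in units of a fixed horizon scale.

We use a variant of Gaussian null coordinates. On $\mathcal H$, hypersurface orthogonality gives $d\xi^\flat=\xi^\flat\wedge\beta$ with $\beta(\xi)=-2\kappa$. Adding a multiple of $\xi^\flat$ makes $\beta$ null. Hence there is a unique null vector $n$ with $g(n,\xi)=1$ and

$$\nabla_\mu\xi_\nu=\kappa\,(n_\mu\xi_\nu-\xi_\mu n_\nu)\qquad\text{on }\mathcal H. \tag{2.1}$$

Choose coordinates $(v,x^i)$ on $\mathcal H$ with $\xi=\partial_v$. Extend them along the null geodesics tangent to $n=\partial_\rho$, where $\rho$ is the affine parameter. The components $g(\partial_\rho,\partial_\mu)$ are independent of $\rho$ and $v$, so

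$$n^\flat=\Theta\equiv dv+a_i(x)\,dx^i .$$

The metric is therefore $2\Theta\,d\rho+P\Theta^2+2\Theta\,Q_idx^i+H_{ij}dx^idx^j$. Since $\xi$ is normal to $\mathcal H$, both $P$ and $Q_i$ vanish at $\rho=0$. Equation (2.1) gives $\partial_\rho P=-2\kappa$ and $\partial_\rho Q_i=0$ there. Thus

$$ds^2=2\Theta\,d\rho-\rho F\,\Theta^2+2\rho^2\,\Theta\,b_idx^i+H_{ij}dx^idx^j, \tag{2.2}$$

where $F,b_i,H_{ij}$ depend on $(\rho,x)$ and $F=2\kappa+O(\rho)$. We write $h=H|_{\rho=0}$ and $\mathcal F_{ij}=\partial_ia_j-\partial_ja_i$. On $\mathcal H$, the form $\kappa\Theta$ is the rotation one-form [18]. The tensor $\mathcal F$ vanishes for Schwarzschild but not for Kerr.

Setting $\rho=\epsilon\hat\rho$ gives the string-Carroll expansion

$$g=h+\epsilon\big(\tau+\hat\rho\,\partial_\rho H|_{\rho=0}\big)+O(\epsilon^2),\qquad \tau=2\Theta\,d\hat\rho-2\kappa\hat\rho\,\Theta^2. \tag{2.3}$$

For Schwarzschild, $\rho=r-2M$, and (2.3) is the expansion of [1] in ingoing coordinates.

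### The chiral Carroll Lagrangian

Split the metric into longitudinal and transverse parts, $g=\epsilon T+\Pi$, with leading terms $\tau$ and $h$. In conformal gauge, the relativistic Lagrangian of [1, 4] is proportional to

$$T(\partial_+X,\partial_-X)+\Pi(\psi,\partial_-X)+\epsilon\,\Pi(\chi,\partial_+X)-\epsilon^2\,\Pi(\psi,\chi), \tag{2.4}$$

where $\psi$ and $\chi$ are transverse auxiliary fields. In [1], $X=x+O(\epsilon)$, and $\psi,\chi$ also start at order $\epsilon^0$. The LO Lagrangian and Virasoro constraints are then

$$\mathcal L_{LO}\propto\tau(\partial_+x,\partial_-x)+\psi_i\partial_-x^i, \tag{2.5}$$

$$\tau(\partial_+x,\partial_+x)+\psi_i\partial_+x^i=0,\qquad \tau(\partial_-x,\partial_-x)=0. \tag{2.6}$$

These define the chiral Carroll string.

## 3 Setting the stage: The chiral regime

### An obstruction at next-to-leading order

Varying $\chi$ and $\psi$ in (2.4) gives exact relations for the transverse projections,

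$$\partial_+X^\perp=\epsilon\,\psi,\qquad \partial_-X^\perp=\epsilon^2\chi. \tag{3.1}$$

If $\psi=O(1)$, the first relation forces $\partial_+x^i=0$. In the expanded action, this condition is imposed by $\chi_{(0)}$, which enters the next-to-leading Lagrangian only through $h_{ij}\chi^i_{(0)}\partial_+x^j$. Therefore *no LO solution with non-constant $x^i(\sigma^+)$ extends to the next order with the power counting of* [1].

Changing the auxiliary fields does not help. The relativistic Virasoro constraint reads

$$\Pi(\partial_+X,\partial_+X)=-\epsilon\,T(\partial_+X,\partial_+X).$$

When $\hat\rho$ and the derivatives of $(v,\hat\rho,x^i)$ are bounded, the transverse velocity is at most $O(\sqrt\epsilon)$. The same constraint freezes the magnetic string in [3].

We will instead saturate this bound, so that $\psi\sim\epsilon^{-1/2}$. The string can then travel across the whole horizon in a time of order $\epsilon^{-1/2}$. To follow it, we need estimates that are uniform in time.

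### The LO solution on a general horizon

Let $\Theta_\pm=\Theta(\partial_\pm x)$ and $J_\pm=\partial_\pm\hat\rho-2\kappa\hat\rho\,\Theta_\pm$. Varying $\psi_i$, $\hat\rho$, $v$ and $x^i$ in (2.5) gives, in that order,

$$\begin{aligned}
&\partial_-x^i=0, && \partial_-\Theta_++\partial_+\Theta_-+2\kappa\,\Theta_+\Theta_-=0,\\
&\partial_+J_-+\partial_-J_+=0,\qquad && \partial_-\psi_i=J_-\,\mathcal F_{ij}\,\partial_+x^j .
\end{aligned} \tag{3.2}$$

We solve the second constraint in (2.6) by $\Theta_-=0$. For Schwarzschild, this is the branch of [1] on which the Rindler lightcone coordinate $x^+\propto e^{\kappa v}$ is left-moving. Then $\partial_-\Theta_+=0$. Taking $\Theta_+>0$, we choose $s=\sigma^+$ so that $\Theta_+=1$, and use a dot for $d/ds$.

The third equation makes $e^{-\kappa s}\partial_-\hat\rho$ a function of $\sigma^-$ alone. Taking it to be negative, we set it to $-1/\epsilon$ by a choice of $\sigma^-$. The first and last equations give

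$$x^i=q^i(s),\qquad v=v_*(s)\equiv v_0+\int_0^s(1-a_i\dot q^i)\,ds',\qquad \psi_i=\psi_{Li}(s)+\hat\rho\,\mathcal F_{ij}\dot q^j, \tag{3.3}$$

with $q$ and $\psi_L$ arbitrary. The remaining constraint is $\partial_+\hat\rho=\kappa\hat\rho-\frac12\psi_{Li}\dot q^i$.

In view of (3.1), we set $\psi_{Li}=h_{ij}\dot q^j/\epsilon$. For bounded $\dot q$, and up to a shift of $\sigma^-$, we obtain

$$\epsilon\hat\rho=z+\frac12\int_s^\infty e^{-\kappa(s'-s)}\,|\dot q(s')|_h^2\,ds',\qquad z=-\sigma^-e^{\kappa s}. \tag{3.4}$$

We will show that exact strings follow (3.3)–(3.4) for all time.

## 4 Exact chiral string from a red-shifted null curve

Take worldsheet coordinates $t=\sigma^+$ and $z=-\sigma^-e^{t}$, so that

$$\partial_+=\mathcal D\equiv\partial_t+z\partial_z,\qquad \partial_-=-e^t\partial_z .$$

The relativistic equation of motion and Virasoro constraints are

$$\nabla_z\mathcal DX=0,\qquad g(\mathcal DX,\mathcal DX)=g(\partial_zX,\partial_zX)=0. \tag{4.1}$$

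The null lines $z\propto e^t$ move away from $z=0$ on both sides, so $z=0$ is a worldsheet horizon. Since $[\partial_z,\mathcal D]=\partial_z$, the equation of motion can also be written as

$$(\nabla_{\mathcal D}+1)\,\partial_zX=0. \tag{4.2}$$

We will prescribe the image of $z=0$. Call a smooth null curve $\Gamma(t)$, $t\in\mathbb R$, *red-shifted* if it carries a null frame $E_a=(N,L,e_A)$, with $g(N,L)=1$ and $g(e_A,e_B)=\delta_{AB}$, such that:

- **(R1)** $\nabla_tN=-N$, $\nabla_tL=L$ and $\nabla_te_A=0$.
- **(R2)** Up to translations in $v$, the frames lie in a compact subset of the frame bundle, and $\Gamma'=d\Gamma/dt$ has bounded frame components.
- **(R3)** $g(N,\Gamma')$ is bounded below by a positive constant.

In this section, $|\cdot|$ is the Euclidean norm of frame components. In components, $N=(1,0,\dots,0)$, and (R1) says that

$$\nabla_t=\partial_t+\Lambda,\qquad \Lambda=\mathrm{diag}(-1,1,0,\dots,0).$$

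The constants $C$ in the existence proof depend only on $g$ and on the bounds in (R2) and (R3).

### The equation of motion in normal coordinates

Define $\Phi(t,Z)=\exp_{\Gamma(t)}(Z^aE_a(t))$, and write $X=\Phi(t,Z(t,z))$ with $Z(t,0)=0$. Put $W=\partial_zZ$ and $Y=\mathcal DZ$. Then $\mathcal DX=\partial_t\Phi+Y^a\partial_a\Phi$, and

$$\nabla_z\mathcal DX=(\partial_zY^a)\,\partial_a\Phi+W^a\nabla_a\partial_t\Phi+W^aY^b\nabla_a\partial_b\Phi .$$

Expanding in the basis $\partial_a\Phi$, the equation of motion becomes

$$\partial_zY+A(t,Z)W+B(t,Z)(W,Y)=0. \tag{4.3}$$

At $Z=0$ we have $\nabla_a\partial_t\Phi=\nabla_tE_a$, so $A(t,0)=\Lambda$. The coefficients $B$ are Christoffel symbols in normal coordinates, so $B(t,0)=0$.

The vector $\partial_t\Phi$ is the endpoint value of the Jacobi field with initial value $\Gamma'$ and initial derivative $\Lambda Z$. Thus $A$ and $B$ depend on $t$ only through the frame and the components of $\Gamma'$, and they are analytic in these and in $Z$. By (R2), they extend holomorphically to a fixed complex ball in $Z$, with Lipschitz bounds uniform in $t$.

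Using $\partial_zY=(\mathcal D+1)W$, we rewrite (4.3) as the pair

$$(\mathcal D+1+\Lambda)W=G,\qquad \partial_zY=G-\Lambda W, \tag{4.4}$$

where

$$G=-\big(A(t,Z)-\Lambda\big)W-B(t,Z)(W,Y),\qquad Z=\int_0^zW\,dz' .$$

Both coefficients in $G$ vanish at $Z=0$. Hence, for $(W,Y)$ and $(\tilde W,\tilde Y)$ in a fixed bounded set and small $|z|$,

$$|G|\le C|z|,\qquad |G-\tilde G|\le C|z|\,\sup\big(|W-\tilde W|+|Y-\tilde Y|\big). \tag{4.5}$$

The supremum is over the segment from $0$ to $z$ at the same $t$.

### Solution to all orders

We integrate the first equation in (4.4) from the infinite past and the second from $z=0$. Since $(1+\Lambda)N=0$, this leads to

$$\begin{aligned}
W(t,z)&=N+\int_0^\infty e^{-(1+\Lambda)\eta}\,G(t-\eta,ze^{-\eta})\,d\eta,\\
Y(t,z)&=\int_0^z(G-\Lambda W)(t,z')\,dz' .
\end{aligned} \tag{4.6}$$

The matrix $1+\Lambda$ has eigenvalues $0,1,2$, so $e^{-(1+\Lambda)\eta}$ has norm one. The first integrand is therefore bounded by $C|z|e^{-\eta}$. This decay is the red-shift: traced into the past, every outgoing ray approaches $z=0$ exponentially.

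Consider pairs $(W,Y)$ that are continuous on $\mathbb R\times\{z\in\mathbb C:|z|<z_0\}$, holomorphic in $z$ and real for real $z$, with

$$\sup\big(|W-N|+|Y|\big)\le1 .$$

They form a complete metric space in the supremum norm. By (4.5), the right-hand sides of (4.6) send such a pair to one with

$$|W-N|+|Y|\le C|z|, \tag{4.7}$$

and they multiply distances by at most $Cz_0$. Choose $z_0$ so that $Cz_0\le\frac12$ and $Z$ stays in the ball where $A$ and $B$ are defined. The contraction mapping theorem then gives a unique fixed point.

The fixed point is smooth. Indeed, (4.6) implies (4.4), so $\mathcal DW$ is continuous, while $\partial_zW$ is continuous by Cauchy's formula. Thus $W$ is $C^1$. Equation (4.3) is a linear ordinary differential equation in $z$ for $Y$, so $Y$ is as regular in $t$ as $W$. Repeating the argument gives all derivatives.

Moreover, $\partial_z(\mathcal DZ)=(\mathcal D+1)W=\partial_zY$, and both $\mathcal DZ$ and $Y$ vanish at $z=0$. Hence $Y=\mathcal DZ$, and $X$ solves the equation of motion.

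Expanding $G=\sum_{m\ge1}z^mG_m(t)$ in (4.6), we get

$$X=\exp_{\Gamma(t)}\Big(zN+\sum_{m\ge2}z^mZ_m(t)\Big),\qquad Z_m(t)=\frac1m\int_0^\infty e^{-(m+\Lambda)\eta}\,G_{m-1}(t-\eta)\,d\eta. \tag{4.8}$$

This is a recursion, because $G_{m-1}$ involves only coefficients of order less than $m$. Cauchy's estimate gives $|Z_m|\le z_0^{1-m}/m$ for all $t$. In flat spacetime $G=0$, and (4.8) reduces to the travelling wave of [15].

### The Virasoro constraints

The equation of motion gives $\partial_z\,g(\mathcal DX,\mathcal DX)=0$. This norm vanishes at $z=0$ because $\Gamma$ is null, so it vanishes everywhere.

For $I=g(\partial_zX,\partial_zX)$, equation (4.2) gives $(\mathcal D+2)I=0$. Hence

$$I(t,z)=e^{-2\eta}\,I(t-\eta,ze^{-\eta})\qquad\text{for all }\eta>0 .$$

Since $I$ is bounded, letting $\eta\to\infty$ shows that $I=0$.

Finally, (4.7) gives $g(\partial_zX,\mathcal DX)=g(N,\Gamma')+O(z)$. By (R3), this is positive after decreasing $z_0$, so the worldsheet is immersed and timelike. We have established the following.

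**Existence.** *Every red-shifted null curve is the worldsheet horizon of an exact, smooth, timelike string on a strip $t\in\mathbb R$, $|z|<z_0$. The string is given by the series (4.8), which converges uniformly on the strip. The width $z_0$ and the constant in (4.7) depend only on $g$ and the bounds in (R2) and (R3).*

We call this solution the *exact chiral string*. It is the only smooth solution through $\Gamma$ for which $(W,Y)\to(N,0)$ as $z\to0$, uniformly in $t$. Indeed, any such solution satisfies (4.6), and the contraction estimate holds equally for real $z$. The two solutions therefore agree on a thinner strip, and then on their common strip by uniqueness for the characteristic initial value problem.

### Decay of independent right-movers

A general string through $\Gamma(t)$, $t\ge0$, has further data, namely the second null curve $\tilde X(0,z)$ through $\Gamma(0)$. This curve carries the right-movers. Let it be any smooth null curve whose tangent $\tilde N_0$ at $z=0$ is not parallel to $L$. Two non-parallel null vectors have non-zero product, so we can rescale $z$ to make $g(\tilde N_0,L)=1$. Then

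$$\tilde N(t)\equiv e^{-(1+\Lambda)t}\tilde N_0=N+O(e^{-t}).$$

The first equation in (4.6) is replaced by

$$\tilde W(t,z)=e^{-(1+\Lambda)t}\,\tilde W(0,ze^{-t})+\int_0^te^{-(1+\Lambda)\eta}\,\tilde G(t-\eta,ze^{-\eta})\,d\eta. \tag{4.9}$$

Its first term is $\tilde N(t)+O(|z|e^{-t})$, where constants may now depend on the data. We apply the same contraction to real continuous pairs with $|\tilde W-\tilde N|+|\tilde Y|\le1$. It gives a solution for all $t\ge0$ on a strip $|z|\le z_1$. The constraints propagate from the two initial null curves.

The exact chiral string satisfies (4.9) with its own initial data. Define

$$\Delta(t)=\sup_{|z|\le z_1}\big(|\tilde W-W|+|\tilde Y-Y|\big).$$

Subtracting the two sets of integral equations and using (4.5), we find

$$\Delta(t)\le Ce^{-t}+Cz_1\int_0^te^{-\eta}\Delta(t-\eta)\,d\eta+Cz_1\Delta(t).$$

For $Cz_1\le\frac12$, Gronwall's inequality applied to $e^t\Delta$ gives $\Delta(t)\le2Ce^{-(1-2Cz_1)t}$. This proves the next statement.

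**Attraction.** *For any such data and any $\lambda<1$, there is a strip $|z|\le z_1$ on which the string exists for all $t\ge0$. On this strip, the string and its first derivatives converge to the exact chiral string as $O(e^{-\lambda t})$.*

## 5 Exact chiral string near black hole horizons

### 5.1 Lifting a curve on the horizon

Let $q:\mathbb R\to S$ be a smooth curve. We lift it to a null curve $\Gamma(s)=(v_*,\rho_*,q)$ with $\Theta(\dot\Gamma)=1$. Then $v_*$ is given by (3.3), and the null condition in the metric (2.2) reads

$$\dot\rho_*=V(s,\rho_*),\qquad V(s,\rho)=\tfrac12\rho F-\rho^2b_i\dot q^i-\tfrac12H_{ij}\dot q^i\dot q^j. \tag{5.1}$$

We always have $V(s,0)\le0$. Suppose that for some $\bar\rho\ge0$ and $c>0$, and for all $s$,

$$V(s,\bar\rho)\ge0,\qquad \partial_\rho V\ge c\quad\text{on }[0,\bar\rho]. \tag{5.2}$$

The backward flow then preserves $[0,\bar\rho]$ and contracts it at rate at least $c$. Solutions with final value zero at $s_1$ therefore converge as $s_1\to+\infty$. Their limit is the unique solution $\rho_*$ that stays in $[0,\bar\rho]$ for all $s$.

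To test whether $\Gamma$ is red-shifted, we use the null vectors

$$n=\partial_\rho,\qquad \ell=\partial_v+\tfrac12\rho F\,\partial_\rho .$$

Along $\Gamma$, choose an orthonormal basis $\hat e_A$ of $\{n,\ell\}^\perp$ with $g(\nabla_s\hat e_A,\hat e_B)=0$. We can then write

$$\dot\Gamma=\ell+u^A\hat e_A-\tfrac12|u|^2n,\qquad |u|^2=H_{ij}\dot q^i\dot q^j, \tag{5.3}$$

$$\nabla_sn=-\alpha n+\mu^A\hat e_A,\qquad \nabla_s\ell=\alpha\ell+\nu^A\hat e_A,\qquad \nabla_s\hat e_A=-\mu_A\ell-\nu_An. \tag{5.4}$$

Consider the null vector

$$N=n+p^A\hat e_A-\tfrac12|p|^2\ell . \tag{5.5}$$

The $n$ and $\hat e_A$ components of $\nabla_sN=-kN$ are

$$k=\alpha+\nu\cdot p,\qquad \dot p=-\mu-kp+\tfrac12|p|^2\nu, \tag{5.6}$$

and the $\ell$ component follows from these two.

Suppose that $\alpha\ge\alpha_0>0$, $|\mu|\le\mu_0$, $|\nu|\le\nu_0$ and $|u|\le u_0$, with

$$k_0\equiv\sqrt{\alpha_0^2-2\mu_0\nu_0}>0,\qquad p_0u_0<2,\qquad p_0\equiv\frac{2\mu_0}{\alpha_0+k_0}. \tag{5.7}$$

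Appendix A shows that (5.6) then has a unique solution on $\mathbb R$ with $|p|\le p_0$, that $k\ge k_0$, and that $\Gamma$ is red-shifted in the parameter $t=\int_0^sk\,ds'$. It remains to check (5.2) and (5.7).

### 5.2 Slow motion on an arbitrary horizon

Let $|\dot q|_h\le\delta$. The coordinates $x^i$ co-rotate with the horizon, so this is a speed relative to its generators. In this subsection, constants depend only on $g$.

From (5.1), $\partial_\rho V=\kappa+O(|\rho|+\delta^2)$. Fix $\rho_1>0$ so that $\partial_\rho V\ge\kappa/2$ for $|\rho|\le\rho_1$ and all small $\delta$. Since $V(s,0)\ge-\delta^2/2$, condition (5.2) holds with $\bar\rho=\delta^2/\kappa<\rho_1$. Equation (5.1) becomes $\dot\rho_*=\kappa\rho_*-\frac12|\dot q|_h^2+O(\delta^4)$, whose bounded solution is

$$\rho_*(s)=\frac12\int_s^\infty e^{-\kappa(s'-s)}|\dot q|_h^2\,ds'+O(\delta^4). \tag{5.8}$$

On $\mathcal H$ we have $\ell=\xi$. Equation (2.1) and $[\xi,n]=0$ give $\nabla_\ell\ell=\kappa\ell$, $\nabla_{\hat e}\ell=0$ and $\nabla_\ell n=-\kappa n$ there. Also, $\nabla n^\flat=\frac12(\mathcal L_ng+d\Theta)$. Both $\rho_*$ and the $n$ component of $\dot\Gamma$ are $O(\delta^2)$, so

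$$\alpha=\kappa+O(\delta^2),\qquad \nu=O(\delta^2),\qquad \mu_A=\dot q^iK_{ij}\hat e_A^j+O(\delta^2), \tag{5.9}$$

where

$$K_{ij}=\tfrac12\big(\partial_\rho H_{ij}|_{\rho=0}+\mathcal F_{ij}\big).$$

Thus (5.7) holds for small $\delta$, with $p_0=O(\delta)$ and $k=\kappa+O(\delta^2)$. Integrating (5.6) from the past gives

$$p_A(s)=-\int_{-\infty}^se^{-\kappa(s-s')}\,\big(\dot q^iK_{ij}\hat e^j_A\big)(s')\,ds'+O(\delta^2). \tag{5.10}$$

The bounds in (R2) and (R3) are uniform in $q$, and hence so is $z_0$. By (4.7), the radial coordinate on the string is $\rho_*+z+O(z^2+\delta^2|z|)$. It takes both signs on the strip when $\delta$ is small. Section 4 now gives the following.

**General horizons.** *There are $\delta_0,z_0>0$, depending only on $g$, such that every smooth curve $q:\mathbb R\to S$ with $|\dot q|_h\le\delta_0$ determines an exact chiral string on $|z|<z_0$, up to translation in $v$. The string exists for all time and crosses the event horizon smoothly.*

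No restriction is placed on the extent of $q$ or on its higher derivatives.

These solutions also describe the late-time behaviour of all slow strings that thread the horizon. Consider a smooth worldsheet that is a graph over $v\ge0$, $|\rho|\le\rho_1$. Suppose that its outgoing null direction has the form (5.3), with transverse $h$-norm at most $\delta<\delta_0$. Suppose also that its ingoing null direction has the form (5.5), with $|p|\le1$.

The outgoing rays obey (5.1), so they exit transversally through $\rho=\pm\rho_1$. The initial points of rays exiting through the two edges form disjoint, non-empty, relatively open subsets of an interval. By connectedness, some ray never exits. Let $q$ be its projection to $S$, extended smoothly to the past with speed at most $\delta_0$.

Because $\partial_\rho V\ge\kappa/2$, distinct solutions of (5.1) separate exponentially, so this ray is the lift $\Gamma$ of $q$. Appendix A gives $L=\ell+O(\delta^2)$, so the ingoing direction is not parallel to $L$. The attraction statement of section 4 therefore applies. On a strip around $\Gamma$, the string converges exponentially to the exact chiral string of $q$.

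### 5.3 The Schwarzschild black hole up to the photon sphere

Now take

$$ds^2=-f\,dv^2+2\,dv\,dr+r^2ds^2_{S^2},\qquad f=1-\frac{2M}r .$$

Here $s=v$ along $\Gamma$. We regard $q$ as a unit vector $\mathbf q$ and write $\Omega=|\dot{\mathbf q}|$ for its angular speed. With $\ell=\partial_v+\frac f2\partial_r$, the relevant covariant derivatives are

$$\nabla_\ell n=-\tfrac12f'n,\quad \nabla_\ell\ell=\tfrac12f'\ell,\quad \nabla_nn=\nabla_n\ell=0,\quad \nabla_{\hat e}n=\frac{\hat e}r,\quad \nabla_{\hat e}\ell=\frac{f\,\hat e}{2r}.$$

They give the exact expressions

$$V=\tfrac12(f-r^2\Omega^2),\qquad \alpha=\frac M{r^2},\qquad \mu=\frac ur,\qquad \nu=\frac{fu}{2r},\qquad |u|=r\Omega. \tag{5.11}$$

The function $f/r^2$ increases from zero at $r=2M$ to its maximum $\Omega_c^2$ at $r=3M$, where

$$\Omega_c=\frac1{3\sqrt3\,M}.$$

Suppose that $\Omega(s)\le\Omega_0<\Omega_c$. Define $r_0\in[2M,3M)$ by $f_0\equiv f(r_0)=r_0^2\Omega_0^2$. Then $V\ge0$ at $r_0$, and on $[2M,r_0]$,

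$$\partial_rV=\frac M{r^2}-r\Omega^2\ \ge\ \frac{3M-r_0}{r_0^2}>0 .$$

This is (5.2). In (5.7) we can take $\alpha_0=M/r_0^2$, $\mu_0=\Omega_0$, $\nu_0=f_0\Omega_0/2$ and $u_0=\sqrt{f_0}$. We find

$$k_0^2=\frac{(3M-r_0)(r_0-M)}{r_0^4}>0,\qquad p_0u_0=\frac{2\sqrt{\alpha_0^2-k_0^2}}{\alpha_0+k_0}<2. \tag{5.12}$$

Conversely, if the speed is a constant $\Omega>\Omega_c$, every null lift obeys

$$\dot r\le-\tfrac12(\Omega^2-\Omega_c^2)\,r^2 .$$

It enters the black hole in finite time. Since also $\dot r\le f/2$, it then reaches $r=0$ in finite time. We conclude as follows.

**Schwarzschild.** *Every smooth curve on the sphere with angular speed at most $\Omega_0<\Omega_c$ determines an exact chiral string for all time. Its worldsheet horizon lies in $2M\le r\le r_0$, and it attracts in the sense of section 4 at any rate below $k_0$ in advanced time. The constant $\Omega_c$ cannot be increased.*

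For fast motion, the strip surrounds the worldsheet horizon, but we do not claim that it reaches the event horizon. Uniform motion on a great circle has $r_*=r_0$ and $k=k_0$. It gives the rigidly rotating string of [7, 8], whose inner and outer light surfaces merge at $\Omega_c$.

The fluxes into the worldsheet horizon follow without summing the series. For a Killing vector $\zeta$ and tension $T_s$, the conserved charge is the integral of

$$T_s\big[g(\zeta,\partial_+X)\,d\sigma^+-g(\zeta,\partial_-X)\,d\sigma^-\big].$$

On $z=0$, this form is $T_s\,g(\zeta,\dot\Gamma)\,ds$. Taking $\zeta$ to be a rotation or $-\partial_v$, and using (5.11), we obtain

$$\frac{d\mathbf J}{dv}=T_s\,r_*^2\;\mathbf q\times\dot{\mathbf q},\qquad \frac{dE}{dv}=T_s\big(r_*^2\Omega^2+\dot r_*\big). \tag{5.13}$$

These laws are exact for all the motions above. For uniform equatorial rotation, the torque is $T_sr_0\sqrt{f_0}$, in agreement with the regularity condition of [8]. For slow motion, the friction coefficient tends to $4M^2T_s$, in agreement with [11].

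### 5.4 Comparison with the chiral Carroll string

We return to a general horizon and take $|\dot q|_h\le\sqrt\epsilon$ and $z=O(\epsilon)$. By (4.7),

$$X=\exp_\Gamma\big(zN+O(z^2)\big).$$

We substitute (5.5) and (5.8), and write $p^i=p^A\hat e^i_A$. In the charts of a fixed finite atlas of $S$, this gives

$$\begin{aligned}
X^i&=q^i(s)+z\,p^i(s)+O(\epsilon^2),\\
X^v&=v_*(s)-z\,a_ip^i(s)+O(\epsilon^2),\\
X^\rho&=z+\frac12\int_s^\infty e^{-\kappa(s'-s)}|\dot q|_h^2\,ds'+O(\epsilon^2).
\end{aligned} \tag{5.14}$$

Here $p=O(\sqrt\epsilon)$ is given by (5.10). Dropping the terms containing $p$ leaves precisely (3.3)–(3.4).

**Carroll approximation.** *At equal $(s,z)$, the chiral Carroll solution with $\psi_{Li}=h_{ij}\dot q^j/\epsilon$ differs from the exact chiral string by $O(\epsilon^{3/2})$ in $x^i$ and $v$, and by $O(\epsilon^2)$ in $\rho$. The bounds are uniform in $s\in\mathbb R$ and in the curve $q$. Including the terms with $p$ reduces every error to $O(\epsilon^2)$.*

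It is essential to compare at equal $z$ rather than equal $\sigma^-$. The exact relation between them involves $e^{\int k\,ds}$, which can drift away from $e^{\kappa s}$ over long times.

Equation (5.10) shows that the right-moving part is a retarded response to the left-moving one, with memory time $1/\kappa$. For Schwarzschild, $K=h/2M$. On a rotating horizon, $\mathcal F$ adds a source perpendicular to the velocity.

The exact solution also explains the relative power of $\epsilon$ in (2.4). The natural derivative along $\sigma^-$ in the near-horizon region is $\epsilon\partial_z$, since $z/\epsilon$ is of order one. From (4.7),

$$\partial_+X^i=\dot q^i+O(\epsilon)=O(\epsilon^{1/2}),\qquad \epsilon\,\partial_zX^i=\epsilon p^i+O(\epsilon^2)=O(\epsilon^{3/2}).$$

These scales differ by the factor $\epsilon$ postulated in [1, 4]. By (3.1), however, the common scale of $\psi$ and $\chi$ is $\epsilon^{-1/2}$.

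## 6 Discussion

We have shown that the chiral Carroll string, with its auxiliary field tied to the transverse velocity, is the leading term of exact relativistic strings threading a non-extremal horizon. The free data are a single curve on the horizon. The red-shift at the worldsheet horizon both makes the expansion converge and removes independent right-movers. For Schwarzschild, the construction persists up to the photon-sphere frequency.

The solutions are global in time but local along the string. They apply to the captured part of a long string or loop, whose exterior part supplies the left-moving waves. They do not describe a closed loop lying wholly in the near-horizon region. Matching them to an exterior solution would turn (5.13) into a nonlinear boundary condition for the captured loops of [11].

Two further questions remain. The construction of section 4 needs no slow-motion assumption, so it could be used to seek the sharp speed limit for Kerr, which we have not determined. Also, our constants are not uniform as $\kappa\to0$, and the near-extremal throats of [6] would need a separate analysis.

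## A Construction of the red-shifted frame

We assume (5.7), with $\rho_*$ confined to a compact interval.

**The vector $N$.** From (5.6),

$$p\cdot\dot p=-\mu\cdot p-\alpha|p|^2-\tfrac12|p|^2\,\nu\cdot p\ \le\ |p|\big(\mu_0-\alpha_0|p|+\tfrac12\nu_0|p|^2\big).$$

The right-hand side vanishes at $|p|=p_0$, so the ball $|p|\le p_0$ is forward invariant. In this ball, $k\ge\alpha_0-\nu_0p_0=k_0$. The Jacobian of the vector field in (5.6) is

$$\frac{\partial\dot p_A}{\partial p_B}=-k\,\delta_{AB}+\nu_Ap_B-p_A\nu_B .$$

Its symmetric part is $-k\,\delta_{AB}$. As the ball is convex, any two solutions in it approach each other at rate at least $k_0$. Solutions started from $p=0$ at time $s_1$ therefore converge as $s_1\to-\infty$. Their limit is the unique solution that stays in the ball for all $s$. It defines $N$, with $\nabla_sN=-kN$.

**The vector $L$.** We have $g(N,\ell)=1$. Let $\mathcal E=\{N,\ell\}^\perp$, and let $D_s$ be the metric connection on $\mathcal E$ obtained by projecting $\nabla_s$. Differentiating $g(\ell,\ell)=0$ and $g(N,\ell)=1$ gives

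$$\nabla_s\ell=k\ell+\nu',\qquad \nu'\in\mathcal E .$$

Comparing norms with (5.4) shows that $|\nu'|=|\nu|$. In a $D_s$-parallel orthonormal basis of $\mathcal E$, define

$$y(s)=\int_s^\infty\exp\Big(-\int_s^{s'}k\Big)\,\nu'(s')\,ds',\qquad L=\ell+y-\tfrac12|y|^2N .$$

Then $D_sy=ky-\nu'$ and $|y|\le\nu_0/k_0$. The vector $L$ is null, and $g(N,L)=1$.

Since $g(\nabla_sy,N)=-g(y,\nabla_sN)=0$, the difference $\nabla_sy-D_sy$ is a multiple of $N$. The equation for $y$ then shows that $\nabla_sL-kL$ is also a multiple of $N$. This vector is orthogonal to $L$, so it vanishes.

**The remaining vectors.** Parallel transport preserves the directions of $N$ and $L$, and hence preserves $\{N,L\}^\perp$. We take $e_A$ to be a parallel orthonormal basis of this space. With $t=\int_0^sk\,ds'$, which covers all of $\mathbb R$, condition (R1) holds.

The quantities $\rho_*$, $u$, $p$, $y$, $k$ and $1/k$ are bounded, and $S$ and $O(D-2)$ are compact. This gives (R2). Finally, (5.3) and (5.5) give

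$$g(N,\dot\Gamma)=1+p\cdot u+\tfrac14|p|^2|u|^2\ \ge\ \big(1-\tfrac12p_0u_0\big)^2>0 .$$

Since $\Gamma'=\dot\Gamma/k$, this proves (R3).
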